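\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
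\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\step}[2]{\medskip\noindent{\bf Step \##1. #2}.}

\begin{document}

\title[Flocking without fat tails]{Flocking without fat tails:\\ generic alignment under short-range communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When communication has short range, a crowd driven by alignment can split into lanes which move at different velocities forever. We show, in two settings on the torus, that such failure is exceptional. In two dimensions, for every smooth short-range kernel and every Lipschitz initial velocity, there is an open dense set of initial densities in $L^1$ for which smooth solutions must flock, at an exponential rate. No smallness of the data and no lower bound on the density are assumed. In every dimension, a multi-species crowd flocks for an open dense set of kinetic data, provided its communication graph is connected and \emph{one} kernel is positive everywhere. Both proofs place a small fraction of the crowd at a Nash equilibrium, which turns the energy law into a bound along every characteristic.
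\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Short-range dynamics --- statement of main results}

\subsection{Alignment (hydro-)dynamics on the torus}
We consider finitely many species, $\al\in\cI$, on the torus $\T^d=\R^d/\Z^d$. In the multi-species Cucker--Smale model \cite{CS07} studied by He and Tadmor \cite{HT21}, the agents obey
\begin{equation}\label{eq:agents}
\dot x^i_\al=v^i_\al,\qquad
\dot v^i_\al=\sum_{\be\in\cI}\frac1{N_\be}\sum_{j=1}^{N_\be}\phi_{\al\be}(x^i_\al-x^j_\be)(v^j_\be-v^i_\al).
\end{equation}
Their empirical measures solve the kinetic equation
\begin{equation}\label{eq:kinetic}
\partial_tf_\al+v\cdot\nabla_xf_\al+\nabla_v\cdot(F_\al f_\al)=0,\qquad
F_\al=\sum_{\be}\int\phi_{\al\be}(x-y)(w-v)\,f_\be(t,\dd y,\dd w),
\end{equation}
whose mono-kinetic solutions, $f_\al=\rho_\al\,\delta_{v=u_\al}$, are governed by the Euler alignment system
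\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
&\partial_t\rho_\al+\nabla\cdot(\rho_\al u_\al)=0,\\
&\partial_tu_\al+u_\al\cdot\nabla u_\al=\sum_\be\int\phi_{\al\be}(x-y)\big(u_\be(y)-u_\al(x)\big)\rho_\be(y)\,\dd y.
\end{aligned}\right.
\end{equation}
A \emph{global strong solution} of \eqref{eq:euler} has $\rho_\al\in C([0,\infty);L^1_+)$ and $u_\al\in L^\infty_{loc}([0,\infty);W^{1,\infty})$, and satisfies both equations on the whole torus. The masses $M_\al>0$ and the mean velocity $\overline v$ of the crowd are conserved. We set $M=\sum_\al M_\al$.

Throughout the paper,
\begin{equation}\label{eq:kernels}
\phi_{\al\be}=\phi_{\be\al}\in C^2(\T^d)\ \text{ is even and non-negative,}\qquad
\phi_{\al\be}\equiv0\ \text{ or }\ \phi_{\al\be}(0)>0.
\end{equation}
The support of a kernel may be arbitrarily small. A kernel without zeros is called \emph{long-range}; it is the periodic counterpart of a fat tail. The array $\{\phi_{\al\be}\}$ is \emph{connected} if any two species, equal or not, are joined by a non-empty chain of non-zero kernels.

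\subsection{Generic smooth solutions must flock}
With fat tails, smooth solutions must flock. This holds for one species \cite{TT14}, and for several species whose fat-tailed kernels form a connected graph \cite{HT21}; see \cite{LT22,CCT26} for extensions with pressure and to Lagrangian solutions. Whether \emph{short-range} communication produces the same global order is a basic open question of the theory.

On the circle it does, because agents with different velocities have to meet \cite{DS21}. In dimensions $d\geq2$, the results we are aware of assume that the density stays away from vacuum for all time, or at least that $\rho\gtrsim t^{-1/2}$ \cite{ST20,Tad21,Shv24}, or they require the coupling to be strong compared with the velocity fluctuations \cite{MPT19}, or they add noise \cite{Shv22}. Some restriction is needed.

\begin{exm}[{\bf Lanes}]\label{exm:lanes}
Let $\phi$ be supported in $\{|x|<1/8\}\subset\T^2$, and let $\rho_0$ have mass in both of the strips $|x_2|<1/16$ and $|x_2-1/2|<1/16$, and none elsewhere. Take $\rho_0$ independent of $x_1$, and $u_0=(h(x_2),0)$ with $h$ smooth, $h=1$ for $|x_2|\leq3/16$ and $h=-1$ for $|x_2-1/2|\leq3/16$. This is a steady solution which does not flock.
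\end{exm}

One therefore hopes that flocking is \emph{generic}. For a fixed number of agents and almost all data, this is Shvydkoy's generic alignment conjecture, which he proved for two agents and for sticky particles \cite{Shv23}. Our first result establishes generic flocking for the two-dimensional hydrodynamics.

\begin{thm}[{\bf Generic smooth solutions must flock}]\label{thm:2D}
Consider a single species on $\T^2$, with any kernel $\phi\not\equiv0$ satisfying \eqref{eq:kernels}. Fix a mass $M>0$ and a velocity $u_0\in W^{1,\infty}(\T^2)$ of any size. There is an open dense subset $\mathcal G$ of $\{\rho_0\in L^1_+(\T^2):\int\rho_0=M\}$ such that every global strong solution of \eqref{eq:euler} with data $(\rho_0,u_0)$, $\rho_0\in\mathcal G$, satisfies
\[
\|u(t,\cdot)-\overline v\|_{L^\infty}\leq Ce^{-\lambda t},\qquad \inf\rho(t,\cdot)\geq c\,\inf\rho_0,\qquad t\geq0.
\]
The constants $C,\lambda,c>0$ depend on the data.
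\end{thm}

Thus the densities which launch a smooth non-flocking solution form a nowhere dense set. The uniform lower bound on the density, which is a hypothesis in earlier work, is part of the conclusion here.

\subsection{Multi-species dynamics --- one long-range channel is enough}
Our second result holds in every dimension and needs no smoothness. Fix a speed limit $U>0$ and let $\cZ=\T^d\times\{|v|\leq U\}$. Let $\cP$ be the set of all tuples $f=(f_\al)$ of non-negative measures on $\cZ$ with masses $M_\al$. With the Wasserstein distance $W(f,f')=\sum_\al W_1(f_\al,f'_\al)$, it is a compact metric space. We say that a datum in $\cP$ \emph{flocks with constants} $(C,\lambda)$ if the velocity along every characteristic of \eqref{eq:kinetic} issued from $\cZ$ satisfies
\begin{equation}\label{eq:flock}
|V_\al(t,z)-\overline v|\leq Ce^{-\lambda t},\qquad t\geq0,\quad z\in\cZ,\quad \al\in\cI.
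\end{equation}

\begin{thm}[{\bf Connectivity implies generic flocking}]\label{thm:multi}
Let $d\geq1$. Assume that the array \eqref{eq:kernels} is connected and that at least one of its kernels is long-range.

\textup{(i)} For every $\delta\in(0,1)$ there are $\eta,C,\lambda>0$ with the following property. For each $f_0\in\cP$ there are probability measures $\gamma_\al$ on $\cZ$ such that all data within distance $\eta$ of
\[
\big((1-\delta)f_{\al0}+\delta M_\al\gamma_\al\big)_{\al\in\cI}
\]
flock with constants $(C,\lambda)$. In particular, the flocking data contain a set which is open in the weak topology and dense in total variation.

\textup{(ii)} For any initial velocities $u_{\al0}\in W^{1,\infty}(\T^d)$ there is a set of initial densities with masses $M_\al$, open and dense in $L^1$, for which every global strong solution of \eqref{eq:euler} flocks exponentially in $L^\infty$.
\end{thm}

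The theorem of He and Tadmor requires long-range channels along a spanning tree of species. Theorem \ref{thm:multi} requires one, and it may be the self-interaction of a single species of small mass. Communication between different species may then be entirely short-range. Connectivity is necessary, since each component of the array conserves its own mean velocity. The word ``generic'' cannot be dropped: two such species can occupy the two lanes of example \ref{exm:lanes}.

\begin{cor}[{\bf A minority can make the crowd flock}]\label{cor:agents}
Under the assumptions of theorem \ref{thm:multi}, for every $\delta\in(0,1)$ and $U>0$ there are $N_0,C,\lambda>0$ with the following property. Given any configuration of \eqref{eq:agents} with $N_\al\geq N_0$ and speeds at most $U$, one can change the initial data of at most $\delta N_\al$ agents in each species so that $\max_{i,\al}|v^i_\al(t)-\overline v|\leq Ce^{-\lambda t}$.
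\end{cor}

No control acts on these agents after time zero.

\begin{rmk}[{\bf What is not proved}]
Our perturbations move a small amount of mass and may concentrate it. Genericity is therefore meant in $L^1$ or in the weak topology, and not in $C^k$ or almost everywhere. In particular, we do not settle the conjecture of \cite{Shv23}. Theorem \ref{thm:2D}, like the flocking theorem of \cite{HT21}, is conditional on smoothness: $\mathcal G$ may contain densities for which the solution blows up. In the absence of a long-range kernel we say nothing about $d\geq3$, about several species, or about kinetic solutions with crossing trajectories.
\end{rmk}

\subsection{The game behind the proofs}
The energy law bounds the dissipation of an \emph{average} agent. It says nothing about the few agents who remain in the gaps between lanes, and those are the ones who could connect the crowd. We set aside a small mass $\delta$ and let each of its members choose an initial position so as to dissipate as much as possible. At a Nash equilibrium they all attain the maximum, so the energy law bounds the dissipation along \emph{every} characteristic by $O(1/\delta)$.

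This bound restricts how the flow can deform the crowd. First, material curves stretch sub-exponentially. In a smooth planar flow this rules out three streams with non-collinear velocities, which would stir the fluid exponentially. Second, areas stay bounded as long as there is some friction, so that vacuum cannot form. This property passes from each species to its neighbors.

The paper is organized as follows. Section \ref{sec:char} contains the two deformation estimates. In section \ref{sec:thick} we show that a thick crowd with small fluctuations flocks, and in section \ref{sec:game} we set up the game. Theorem \ref{thm:2D} is proved in section \ref{sec:2D}. Theorem \ref{thm:multi} and its corollary are proved in section \ref{sec:multi}.

\section{Dissipation and deformation along characteristics}\label{sec:char}

We fix $r_0\in(0,1/4)$ and $\phi_*>0$ such that every non-zero kernel satisfies $\phi_{\al\be}(x)\geq\phi_*$ for $|x|\leq r_0$. The spatial marginal of $f_\al$ is denoted by $\rho_\al$.

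\subsection{The energy law}
For $f_0\in\cP$, equation \eqref{eq:kinetic} has a unique solution $f(t)\in\cP$. It is transported by the characteristics $Z_\al=(X_\al,V_\al)(t,z)$,
\[
\dot X_\al=V_\al,\qquad \dot V_\al=F_\al(t,X_\al,V_\al),\qquad Z_\al(0,z)=z.
\]
These are defined for all $z\in\cZ$, whether or not $z$ carries mass, and they remain in $\cZ$. Any two solutions satisfy
\begin{equation}\label{eq:stab}
W(f(t),f'(t))+\max_{\al,z}|Z_\al(t,z)-Z'_\al(t,z)|\leq Ce^{Ct}\,W(f_0,f_0').
\end{equation}
See \cite{HL09,CCR11} for one species; the same Gronwall argument applies to finitely many.

By the symmetry of the kernels, every convex $\psi\in C^1$ satisfies
\begin{equation}\label{eq:convex}
\ddt\sum_\al\int\psi(v)f_\al=-\frac12\sum_{\al,\be}\iint\phi_{\al\be}(x-y)\big\langle\nabla\psi(v)-\nabla\psi(w),v-w\big\rangle f_\al f_\be\leq0 .
\end{equation}
Define the energy fluctuations and the dissipation rate of an agent by
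\[
\cE(t)=\sum_\al\int|v-\overline v|^2f_\al,\qquad
D_\al(t,x,v)=\sum_\be\int\phi_{\al\be}(x-y)|w-v|^2f_\be(t,\dd y,\dd w).
\]
Then \eqref{eq:convex} gives $\dot\cE=-\sum_\al\int D_\al f_\al$. The total dissipation along a characteristic,
\[
P^T_\al(z)=\int_0^TD_\al\big(t,Z_\al(t,z)\big)\dd t,
\]
is jointly continuous in $(z,f_0)$ for each $T<\infty$, and
\begin{equation}\label{eq:energy}
\sum_\al\int P^T_\al\,\dd f_{\al0}=\cE(0)-\cE(T)\leq MU^2 .
\end{equation}

\subsection{Deformation of a graph}
Fix Lipschitz fields $u_{\al0}$ with $|u_{\al0}|\leq U$. For a measure $\mu$ on $\T^d$, let $[\mu]_\al$ be its lift to the graph of $u_{\al0}$. We label the characteristic issued from $(a,u_{\al0}(a))$ by $a\in\T^d$, and write $X_\al(t,a)$, $V_\al(t,a)$, $P^T_\al(a)$. The Lipschitz map $X_\al(t,\cdot)$ is homotopic to the identity, hence
\begin{equation}\label{eq:onto}
X_\al(t,\cdot):\T^d\to\T^d\ \text{ is onto for every } t .
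\end{equation}
If $f_{\al0}=[\rho_{\al0}]_\al$ and \eqref{eq:euler} has a global strong solution, then $X_\al$ is the flow of $u_\al$. In this case $X_\al(t,\cdot)$ is a bi-Lipschitz homeomorphism, and $V_\al=u_\al(t,X_\al)$.

Let $a$ be a point of differentiability of $u_{\al0}$. The matrix $A(t)=\nabla_aX_\al(t,a)$ solves
\begin{equation}\label{eq:lin}
\ddot A+\sigma\dot A=RA,\qquad A(0)=I,\quad \dot A(0)=\nabla u_{\al0}(a),
\end{equation}
where the friction $\sigma$ and the matrix $R$ are
\[
\sigma(t)=\sum_\be(\phi_{\al\be}*\rho_\be)(t,X_\al),\qquad
R(t)=\sum_\be\int(w-V_\al)\otimes\nabla\phi_{\al\be}(X_\al-y)\,f_\be(t,\dd y,\dd w).
\]
We have $0\leq\sigma\leq\sigma_1:=M\max\|\phi_{\al\be}\|_\infty$, and two further relations,
\begin{equation}\label{eq:R}
\dot\sigma=-\tr R,\qquad \int_0^T|R|^2\dd t\leq K\,P^T_\al(a),\qquad K:=2M\max\|\nabla^2\phi_{\al\be}\|_\infty .
\end{equation}
The first follows by differentiating $\sigma$ along characteristics. The second follows from Cauchy--Schwarz and the inequality $|\nabla\phi|^2\leq2\|\nabla^2\phi\|_\infty\phi$, valid for non-negative $\phi\in C^2$.

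\begin{lem}[{\bf Lengths grow sub-exponentially}]\label{lem:length}
Let $t\geq1$ and suppose that $P^t_\al(a)\leq L$ for all $a$. Then $\log\Lip X_\al(t,\cdot)\leq Ct^{3/4}$, where $C$ depends only on $KL$ and $\Lip u_{\al0}$.
\end{lem}

\begin{proof}
Since $\sigma\geq0$, the quantity $y=\epsilon|A|+|\dot A|$ satisfies $\dot y\leq(\epsilon+|R|/\epsilon)y$. By \eqref{eq:R}, $\int_0^t|R|\leq\sqrt{KLt}$. Choose $\epsilon=t^{-1/4}$.
\end{proof}

Volumes behave much better than lengths. Although $R$ is only square integrable, its contribution to $\det A$ is a total derivative up to quadratic terms. The identity \eqref{eq:e} below is a Lagrangian form of the equation for $e=\nabla\cdot u+\phi*\rho$ used in \cite{CCTT16,HT21}.

\begin{lem}[{\bf Volumes stay bounded}]\label{lem:volume}
Let $\ddot A+\sigma\dot A=RA$ on an interval $[0,T]$, with
\[
0<\sigma_0\leq\sigma\leq\sigma_1,\qquad\dot\sigma=-\tr R,\qquad\int_0^T|R|^2\dd t\leq L .
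\]
Then $|\det A(t)|\leq C\big(|A(0)|+|\dot A(0)|\big)^d$ on $[0,T]$, where $C=C(d,\sigma_0,\sigma_1,L)$ does not depend on $T$.
\end{lem}

\begin{proof}
The vectors $\zeta_j=(Ae_j,\dot Ae_j)\in\R^d\oplus\R^d$ solve $\dot\zeta=(\mathsf N+\mathsf R-\sigma\mathsf P)\zeta$, where
\[
\mathsf N(x,v)=(v,0),\qquad \mathsf R(x,v)=(0,Rx),\qquad \mathsf P(x,v)=(0,v).
\]
Extend these three maps to the exterior algebra as derivations. Write $\zeta_1\wedge\dots\wedge\zeta_d=\sum_{k=0}^d\Omega_k$, where $\Omega_k$ has exactly $k$ factors from the second summand, and set $\Omega_{-1}=\Omega_{d+1}=0$. Then
\begin{equation}\label{eq:Omega}
\dot\Omega_k=-k\sigma\Omega_k+\mathsf N\Omega_{k+1}+\mathsf R\Omega_{k-1}.
\end{equation}
The component $\Omega_0$ is $J:=\det A$ times the volume element of the first summand, and $\mathsf N\mathsf R\Omega_0=(\tr R)\Omega_0=-\dot\sigma\Omega_0$. The equations with $k=0,1$ therefore give
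\begin{equation}\label{eq:e}
\ddt\big(\dot\Omega_0+\sigma\Omega_0\big)=\mathsf N^2\Omega_2 .
\end{equation}

Let $r=|R|$, and choose $c=c(d)$ with $\|\mathsf N\|\leq c$ and $\|\mathsf R\|\leq cr$. Put
\[
\gamma=\max\{1,2c/\sigma_0\},\qquad p=\sum_{k\geq1}\gamma^k|\Omega_k|,\qquad q=\sum_{k\geq2}\gamma^k|\Omega_k| .
\]
With this choice of $\gamma$, the damping in \eqref{eq:Omega} absorbs the terms containing $\mathsf N$, and
\begin{equation}\label{eq:pq}
\dot p\leq-\tfrac12\sigma_0p+c\gamma r\,(|J|+p),\qquad \dot q\leq-\tfrac12\sigma_0q+c\gamma r\,p .
\end{equation}
Set $Y=J^2+p^2$ and $I(t)=Y(0)+\int_0^tr^2Y$. The first inequality in \eqref{eq:pq} yields $\ddt p^2\leq-\frac12\sigma_0p^2+Cr^2Y$, hence
\[
p^2(t)+\int_0^tp^2\leq CI(t).
\]
The second one, with Cauchy--Schwarz, yields
\[
\int_0^tq\leq Cq(0)+C\sqrt L\Big(\int_0^tp^2\Big)^{1/2}\leq C\sqrt{I(t)} .
\]
By \eqref{eq:e}, it follows that $|\dot J+\sigma J|\leq C\sqrt{I(t)}$ on $[0,t]$. Since $\sigma\geq\sigma_0$, also $|J(t)|\leq C\sqrt{I(t)}$. Thus $Y\leq CI$, and Gronwall's inequality gives $I(t)\leq Y(0)e^{CL}$.
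\end{proof}

\section{Thickness and a Poincar\'e inequality}\label{sec:thick}

In this section the array of kernels is connected. As in \cite{Shv24}, we measure the thickness of a crowd by the mass of balls,
\[
\theta_r(f)=\min_\al\inf_{x}\rho_\al\big(B(x,r)\big).
\]
Testing with the function $\big(1-\dist(\cdot,B(x,r))/r\big)_+$ shows that
\begin{equation}\label{eq:theta}
\theta_{2r}(f')\geq\theta_r(f)-\frac1r\sum_\al W_1(\rho_\al,\rho'_\al).
\end{equation}
The next lemma is a standard chaining estimate.

\begin{lem}[{\bf Poincar\'e inequality}]\label{lem:poincare}
There is $c_0>0$, depending only on the kernels and the masses, such that $\sum_\al\int D_\al f_\al\geq c_0\,\theta_{r_0/4}(f)^2\,\cE$.
\end{lem}

\begin{proof}
Let $\theta=\theta_{r_0/4}(f)>0$ and $\mathcal D=\sum_\al\int D_\al f_\al$. Cover $\T^d$ by finitely many open balls $B_i$ of radius $r_0/4$. Join the nodes $(\al,i)$ and $(\be,j)$ when $\phi_{\al\be}\not\equiv0$ and $B_i\cap B_j\neq\emptyset$. This graph is connected; let $n$ be its number of nodes.

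Attach to $(\al,i)$ the law of $v$ under $f_\al$, conditioned on $x\in B_i$. For two nodes with laws $\nu,\nu'$, set $\Delta=\big(\iint|v-w|^2\nu(\dd v)\nu'(\dd w)\big)^{1/2}$. For adjacent nodes, $\phi_*\theta^2\Delta^2\leq\mathcal D$. By Minkowski's inequality, $\Delta$ obeys the triangle inequality, so $\phi_*\theta^2\Delta^2\leq n^2\mathcal D$ for any two nodes, equal or not. Summing over all pairs of nodes,
\[
2M\cE=\sum_{\al,\be}\iint|v-w|^2f_\al f_\be\leq n^4M^2\,\frac{\mathcal D}{\phi_*\theta^2}.\qedhere
\]
\end{proof}

\begin{lem}[{\bf Thick and nearly aligned crowds flock}]\label{lem:stable}
For every $m>0$ there is $\epsilon(m)>0$, and for every $m,T>0$ there are $\eta,C,\lambda>0$, with the following property. If the solution issued from $f_0\in\cP$ satisfies
\[
\theta_{r_0/16}(f(T))\geq m,\qquad\cE(T)\leq\epsilon(m),
\]
then all data within distance $\eta$ of $f_0$ flock with constants $(C,\lambda)$. Their solutions satisfy $\theta_{r_0/4}\geq m/4$ for all $t\geq T$.
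\end{lem}

\begin{proof}
Put $\nu=c_0m^2/32$, and define $\epsilon=\epsilon(m)$ by $\sqrt{2M\epsilon}/\nu=mr_0/64$. By \eqref{eq:stab} and \eqref{eq:theta}, if $\eta$ is small then each nearby solution satisfies $\theta_{r_0/8}\geq m/2$ and $\cE\leq2\epsilon$ at time $T$. Consider such a solution, and set $\ell(t)=\int_T^t\sqrt{M\cE}\,\dd s$.

In the frame moving with velocity $\overline v$, the densities at times $T$ and $t$ are at total $W_1$-distance at most $\ell(t)$. As long as $\ell(t)\leq mr_0/32$, inequality \eqref{eq:theta} gives $\theta_{r_0/4}\geq m/4$. Lemma \ref{lem:poincare} then gives $\cE(t)\leq2\epsilon e^{-2\nu(t-T)}$, and hence $\ell(t)\leq mr_0/64$. By continuity of $\ell$, these bounds hold for all $t\geq T$.

Finally, for $t\geq T$ every characteristic has friction at least $\phi_*m/4$, so that
\[
\ddt|V_\al-\overline v|\leq-\frac{\phi_*m}4|V_\al-\overline v|+\max\|\phi_{\al\be}\|_\infty\sqrt{M\cE}.
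\]
This implies \eqref{eq:flock}.
\end{proof}

\section{A game of initial positions}\label{sec:game}

We now reserve part of the mass for finitely many \emph{teams}. Team $p$ belongs to a species $\al_p$ and has mass $m_p>0$. It distributes itself along the graph of $u_{\al_p0}$ according to a probability measure $g_p$ on $\T^d$. The rest of the crowd, $f^\flat$, is fixed. The resulting datum,
\[
f_{\al0}[g]=f^\flat_\al+\sum_{p:\,\al_p=\al}m_p[g_p]_\al,
\]
is assumed to lie in $\cP$. A member of team $p$ who starts at $a$ receives a payoff $\Pi_p(a,f_0[g])$. The following is the existence of equilibrium distributions in anonymous games, in the form due to Mas-Colell \cite{Mas84}.

\begin{lem}[{\bf Nash equilibrium}]\label{lem:nash}
If the payoffs $\Pi_p:\T^d\times\cP\to\R$ are continuous, there is $g$ such that each $g_p$ is supported on the set of maximizers of $\Pi_p(\cdot,f_0[g])$.
\end{lem}

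\begin{proof}
The tuples $g$ form a weakly compact convex set. Assign to $g$ the set of all $g'$ such that $\int\Pi_p(\cdot,f_0[g])\,\dd g_p'=\max\Pi_p(\cdot,f_0[g])$ for every $p$. This correspondence has non-empty convex values and a closed graph. It has a fixed point by the Kakutani--Fan--Glicksberg theorem \cite{Gli52}.
\end{proof}

We use two kinds of teams. Both payoffs are continuous by \eqref{eq:stab}.

\medskip\noindent
{\bf Dissipators} have the payoff $P^T_{\al_p}(a)$. At equilibrium, $m_p\max P^T_{\al_p}=m_p\int P^T_{\al_p}\dd g_p$. The energy law \eqref{eq:energy} then gives a bound which does not depend on $T$:
\begin{equation}\label{eq:dissipators}
P^T_{\al_p}(a)\leq\frac{MU^2}{m_p}\qquad\text{for \emph{every} }a\in\T^d .
\end{equation}

\noindent
{\bf Markers} are given a time $T$ and a target $x_*\in\T^d$, and have the payoff $-\dist(X_{\al_p}(T,a),x_*)$. By \eqref{eq:onto} its maximum is zero. At equilibrium, therefore,
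\begin{equation}\label{eq:markers}
\rho_{\al_p}(T)\geq m_p\,\delta_{x_*}.
\end{equation}

\section{Generic flocking in two dimensions}\label{sec:2D}

In this section we prove theorem \ref{thm:2D}. There is one species, and we drop its index. We absorb the mass into the kernel so that $M=1$, and take $U\geq\|u_0\|_\infty$. A probability measure $\mu$ on $\T^2$ is identified with the datum $[\mu]\in\cP$. A density is called \emph{regular} if it launches, together with $u_0$, a global strong solution.

\subsection{Limits without dissipation}

\begin{lem}\label{lem:lasalle}
Let $f$ be a solution, $t_n\to\infty$ and $f(t_n)\to f^*$. Let $(x,v)$ be either a point of $\supp f^*$, or the limit of $Z(t_n,z)$ for some $z$ with $P^\infty(z)<\infty$. Then, for every $(y,w)\in\supp f^*$ with $w\neq v$,
\[
\phi\big(x-y+t(v-w)\big)=0\qquad\text{for all }t\geq0 .
\]
\end{lem}

\begin{proof}
The solution issued from $f^*$ has the constant energy $\lim_{t\to\infty}\cE(t)$. By \eqref{eq:energy}, its dissipation $P^\tau$ vanishes on $\supp f^*$ for every $\tau$. In the second case it vanishes at $(x,v)$ as well, being the limit of $P^{t_n+\tau}(z)-P^{t_n}(z)$. Since $D=0$ implies $F=0$, the characteristics issued from $(x,v)$ and from $\supp f^*$ are straight lines. The identity $D(t,x+tv,v)=0$ is the assertion.
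\end{proof}

Suppose that $\xi\neq0$ and $\phi(x+t\xi)=0$ for all $t\geq0$. This half-line is dense in a coset of the closure of $\R\xi$ in $\T^2$, and the coset misses $B(0,r_0)$. Hence there is a primitive $n\in\Z^2$ with
\begin{equation}\label{eq:resonance}
n\cdot\xi=0,\qquad\dist(n\cdot x,\Z)\geq r_0|n| .
\end{equation}
In particular $|n|\leq1/(2r_0)$. So $\xi$ belongs to a fixed union $\Lambda$ of finitely many lines through the origin.

Fix points $x_1,\dots,x_{j_0}\in\T^2$ such that the balls $B(x_j,r_0/32)$ cover the torus.

\begin{lem}[{\bf Collinear velocities}]\label{lem:collinear}
Suppose that the velocities of $f_0\in\cP$ lie on a line, and that its spatial marginal has an atom at each $x_j$. Then $\cE(t)\to0$.
\end{lem}

\begin{proof}
After a Galilean change of frame the velocities lie in $\R e$ for some $e\neq0$, and they remain there. Let $H$ be the closure of $\R e$ in $\T^2$. Each agent stays in its own coset of $H$. Thus the support of any limit point $f^*$ of $f(t)$ contains, for each $j$, a point with position in $x_j+H$.

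By lemma \ref{lem:lasalle}, two points $(x,v),(y,w)\in\supp f^*$ with $\dist(x-y,H)<r_0$ have $v=w$. The points just found join any two points of $\supp f^*$ by a chain of such steps. So $f^*$ has a single velocity, and the non-increasing function $\cE$ tends to zero.
\end{proof}

\subsection{Three streams stir exponentially}
Points which braid in a two-dimensional flow force material curves to stretch. This is the principle of topological stirring of Boyland, Aref and Stremler \cite{BAS00}. We need the following classical facts, in which $Q\subset\T^2$ is a finite set and $h_{top}$ denotes topological entropy.

\begin{itemize}
\item[(T1)] For every $\kappa'>0$ there is $\kappa>0$ such that any homeomorphism of $\T^2$ within distance $\kappa$ of the identity is joined to it by an isotopy staying within distance $\kappa'$ \cite{EK71}.
\item[(T2)] Let an isotopy start at the identity and end at a homeomorphism fixing $Q$ pointwise. The isotopy class of this homeomorphism relative to $Q$ depends only on the homotopy class of the loop traced by $Q$ in the space of configurations of distinct points. Powers of the loop correspond to powers of the class \cite{FM12}.
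\item[(T3)] For a homeomorphism $\varphi$ fixing $Q$, let $h[\varphi]$ be the infimum of $h_{top}$ over its isotopy class relative to $Q$. The infimum is attained, by a Nielsen--Thurston representative, and $h[\varphi^N]=Nh[\varphi]$ for $N\geq1$ \cite{FLP79,Boy94}.
\item[(T4)] A homeomorphism of $\T^2$ which is isotopic to the identity, and has three periodic orbits with non-collinear rotation vectors, has positive topological entropy (Llibre and MacKay \cite{LM91}).
\item[(T5)] A Lipschitz homeomorphism $G$ of $\T^2$ satisfies $h_{top}(G)\leq2\max\{0,\log\Lip G\}$ \cite{KH95}.
\end{itemize}

By \eqref{eq:convex}, the covariance matrix $\Sigma(t)=\int(v-\overline v)\otimes(v-\overline v)f(t)$ is non-increasing.

\begin{pro}[{\bf Bounded dissipation forces collinear velocities}]\label{pro:stir}
Let $\mu$ be a weak limit of regular densities, and suppose that its solution satisfies $P^\infty(a)\leq L$ for all $a\in\T^2$. Then the smallest eigenvalue of $\Sigma(t)$ tends to zero as $t\to\infty$.
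\end{pro}

\begin{proof}
On the ball $|v|\leq U$, every smooth function is a difference of convex ones. By \eqref{eq:convex}, the velocity marginal of $f(t)$ therefore has a weak limit $\nu_\infty$. We assume that $\supp\nu_\infty$ contains three non-collinear points $w_1,w_2,w_3$, and derive a contradiction in four steps.

\step{1}{Three reference agents}
By lemma \ref{lem:lasalle} and \eqref{eq:resonance}, every limit point $v$ of $V(t,a)$ satisfies $v-w_k\in\Lambda$ for $k=1,2,3$. There are only finitely many such $v$. Indeed, for some $i\neq j$ the points $v,w_i,w_j$ are not collinear, and then $v$ is the intersection of a line of $w_i+\Lambda$ with a non-parallel line of $w_j+\Lambda$. The limit set of $V(\cdot,a)$ is connected, so $V(t,a)$ converges for every $a$. Consequently $\nu_\infty$ is the law of this limit under $\mu$, and $w_1,w_2,w_3$ are atoms of $\nu_\infty$.

By \eqref{eq:energy}, for $\mu\otimes\mu$-almost every $(a,b)$,
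\begin{equation}\label{eq:pair}
\int_0^\infty\phi\big(X(t,a)-X(t,b)\big)|V(t,a)-V(t,b)|^2\dd t<\infty .
\end{equation}
We can therefore choose $a_1,a_2,a_3$ such that $V(t,a_k)\to w_k$ and \eqref{eq:pair} holds for each pair. Let $\bq(t)=(q_1,q_2,q_3)(t)\in(\R^2)^3$ be continuous lifts of their positions.

\step{2}{Their braid is periodic}
Let $i<j$, and let $x\in\T^2$ be a limit point of $q_i(t)-q_j(t)$. By \eqref{eq:pair}, $\phi(x+t(w_i-w_j))=0$ for all $t\geq0$. By \eqref{eq:resonance}, there is a primitive $n_{ij}\in\Z^2$ orthogonal to $w_i-w_j$, and
\[
\liminf_{t\to\infty}\,\dist\big(n_{ij}\cdot(q_i(t)-q_j(t)),\Z\big)\geq r_0 .
\]
Hence there are integers $k_{ij}$ and a time $t_0$ such that $\bq(t)\in\cC_{r_0/2}$ for all $t\geq t_0$, where
\[
\cC_s=\big\{\bq:\ k_{ij}+s\leq n_{ij}\cdot(q_i-q_j)\leq k_{ij}+1-s\ \text{ for all }i<j\big\}.
\]
Put $\cC=\cC_{r_0/4}$. This set is convex, and its elements project to triples of uniformly separated points of $\T^2$.

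The three sides of the triangle $w_1w_2w_3$ have rational directions. So there is $s_0>0$ such that $z_k:=s_0(w_k-w_1)\in\Z^2$ for $k=2,3$. Put $\bz=(0,z_2,z_3)$. The common kernel of the three functionals $n_{ij}\cdot(q_i-q_j)$ is spanned by $\bz$ and the translations $(b,b,b)$, $b\in\R^2$. To see this, take $q_1=0$; then $q_2=sz_2$ and $q_3=s'z_3$, and $n_{23}\cdot z_2=n_{23}\cdot z_3\neq0$ forces $s=s'$. It follows that, for fixed $\bq^0\in\cC$, every point of $\cC$ is within a bounded distance of one of the points
\begin{equation}\label{eq:lattice}
\bq^0+N\bz+(b,b,b)\in\cC,\qquad N\in\Z,\quad b\in\Z^2 .
\end{equation}
For the point $\bq(t)$ we have $N=t/s_0+o(t)$.

\step{3}{The isotopy class of the flow}
Let $X^n_t$ be the flows of regular densities converging to $\mu$. By \eqref{eq:stab}, they converge uniformly on bounded time intervals. Fix a large $n_0$, and let $\Psi=X^{n_0}_{t_0}$, a bi-Lipschitz homeomorphism. Let $Q=\{\Psi(a_1),\Psi(a_2),\Psi(a_3)\}$, and let $\bq^0\in\cC_{3r_0/8}$ be its lift near $\bq(t_0)$. Let $\varphi$ be the end map of an isotopy which starts at the identity and carries $Q$ along $\bq^0+s\bz$, $0\leq s\leq1$. Any homeomorphism isotopic to $\varphi$ relative to $Q$ has three fixed points with rotation vectors $0,z_2,z_3$. By (T3) and (T4),
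\[
h[\varphi]>0 .
\]

Now fix a large $t$, and then a large $n$ depending on $t$. We concatenate three isotopies.
\begin{itemize}
\item Go from the identity to $X^n_{t_0}\circ\Psi^{-1}$. This map is as close to the identity as we wish if $n_0$ is large, so by (T1) the lift of $Q$ can be kept in $\cC$.
\item Follow $X^n_s\circ\Psi^{-1}$ for $t_0\leq s\leq t$. The lift of $Q$ stays close to $\bq(s)$, hence in $\cC$.
\item Move the three points along a straight segment of bounded length to a point of the form \eqref{eq:lattice}. They stay uniformly separated, so this can be done by the flow of a vector field with bounded $C^1$ norm. Its end map $\chi$ has a Lipschitz constant bounded independently of $t$ and $n$.
\end{itemize}
The resulting homeomorphism, $G=\chi\circ X^n_t\circ\Psi^{-1}$, fixes $Q$ pointwise. Composing the isotopy with a loop of translations of $\T^2$, we may assume that $b=0$ in \eqref{eq:lattice}. The lift of $Q$ then runs inside the convex set $\cC$ from $\bq^0$ to $\bq^0+N\bz$, so its path is homotopic to the straight one. By (T2), $G$ is isotopic to $\varphi^N$ relative to $Q$.

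\step{4}{Entropy}
For large $n$, the dissipation $P^t$ of the $n$-th solution is at most $L+1$ along every characteristic issued from the graph. Lemma \ref{lem:length} gives $\log\Lip G\leq Ct^{3/4}$, with $C$ independent of $t$ and $n$. By (T3) and (T5),
\[
\big(t/s_0+o(t)\big)\,h[\varphi]=Nh[\varphi]\leq h_{top}(G)\leq2Ct^{3/4}.
\]
This is impossible for large $t$.
\end{proof}

\subsection{Proof of theorem \ref{thm:2D}}
Let $\mathcal R$ be the set of regular densities. Let $\mathcal F$ be the set of probability measures on $\T^2$ which lie in the open $\eta$-ball around some datum satisfying the hypotheses of lemma \ref{lem:stable}, for some $m$ and $T$. This set is weakly open. Define $\mathcal G$ to be the set of densities which lie in $\mathcal F$ or outside the $L^1$-closure $\overline{\mathcal R}$. It is open in $L^1$.

\step{1}{Solutions with data in $\mathcal G$ flock}
If $\rho_0\in\mathcal G$ launches a global strong solution, then $\rho_0\in\mathcal F$. By \eqref{eq:flock} and \eqref{eq:onto}, $\|u(t)-\overline v\|_\infty\leq Ce^{-\lambda t}$. Hence $D$ decays exponentially along all characteristics, uniformly. For $t\geq T$ the friction is at least $\phi_*m/4$. Lemma \ref{lem:volume}, applied from time $T$ onward, bounds $\det\nabla_aX$ uniformly in $t$ and $a$. Since $\rho(t,X)=\rho_0/\det\nabla_aX$, the lower bound on the density follows.

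\medskip
It remains to prove that $\mathcal G$ is dense. An open set which misses $\mathcal G$ is contained in $\overline{\mathcal R}$. So let $\rho_0$ and $\delta\in(0,1)$ be such that the closed $L^1$-ball of radius $2\delta$ around $\rho_0$ lies in $\overline{\mathcal R}$. We must find an element of $\mathcal F$ in this ball. Note that for every probability measure $g$, the measure $(1-\delta)\rho_0+\delta g$ is a weak limit of regular densities, as one sees by mollifying $g$.

\step{2}{The equilibrium}
For each $T$ we apply lemma \ref{lem:nash} with $f^\flat=(1-\delta)[\rho_0]$ and the following teams. There is one team of dissipators, with mass $\delta/2$ and horizon $T$. For each target $x_j$ and each of the two times $T$ and $2T$, there is a team of markers of mass $m=\delta/(4j_0)$. We obtain a datum $\mu^T=(1-\delta)\rho_0+\delta g^T$ whose solution $f^T$ satisfies, by \eqref{eq:dissipators} and \eqref{eq:markers},
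\begin{equation}\label{eq:equilibrium}
\max_aP^T(a)\leq\frac{2U^2}\delta,\qquad \rho^T(T)\geq m\sum_j\delta_{x_j},\qquad\rho^T(2T)\geq m\sum_j\delta_{x_j}.
\end{equation}
Let $T\to\infty$ along a sequence for which $g^T\to g$ and $f^T(T)\to f^*$.

\step{3}{At time $T$ the velocities are nearly collinear}
Let $\mu=(1-\delta)\rho_0+\delta g$. For each fixed $\tau$, the bound $P^\tau\leq2U^2/\delta$ passes from $\mu^T$ to $\mu$. So proposition \ref{pro:stir} applies to $\mu$. Denote the covariance matrices of $\mu^T$ and $\mu$ by $\Sigma^T$ and $\Sigma$. By monotonicity, for each fixed $\tau$,
\[
\limsup_{T\to\infty}\lambda_{\min}\big(\Sigma^T(T)\big)\leq\lim_{T\to\infty}\lambda_{\min}\big(\Sigma^T(\tau)\big)=\lambda_{\min}\big(\Sigma(\tau)\big),
\]
and the right side tends to zero as $\tau\to\infty$. Hence the velocities of $f^*$ lie on a line.

\step{4}{At time $2T$ the crowd is thick and nearly aligned}
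By \eqref{eq:equilibrium}, the spatial marginal of $f^*$ has an atom at each $x_j$. By lemma \ref{lem:collinear}, the energy $\cE^*(\tau)$ of the solution issued from $f^*$ tends to zero. For each fixed $\tau$,
\[
\limsup_{T\to\infty}\cE^T(2T)\leq\lim_{T\to\infty}\cE^T(T+\tau)=\cE^*(\tau).
\]
Thus $\cE^T(2T)\leq\epsilon(m)$ for some large $T$. By \eqref{eq:equilibrium}, also $\theta_{r_0/16}(f^T(2T))\geq m$. So $\mu^T\in\mathcal F$. Since $\mathcal F$ is weakly open, mollifying $g^T$ produces a density in $\mathcal F$ within $L^1$-distance $2\delta$ of $\rho_0$. \qed

\section{Generic flocking of multi-species}\label{sec:multi}

\begin{proof}[Proof of theorem \ref{thm:multi}]
In part (i) take $u_{\al0}\equiv0$. In part (ii) take the given velocities, $U\geq\max_\al\|u_{\al0}\|_\infty$, and $f_{\al0}=[\rho_{\al0}]_\al$. Fix $\delta\in(0,1)$, and let $T$ be a horizon to be chosen. All constants below depend only on $\delta$, $U$, the kernels, the masses and $\Lip u_{\al0}$. They do not depend on $T$ or on $f_0$.

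\step{1}{The equilibrium}
In each species, we spread the mass $\delta M_\al/2$ uniformly and give an equal mass to a team of dissipators with horizon $T$. Lemma \ref{lem:nash} provides probability measures $g_\al$ such that the solution with datum
\begin{equation}\label{eq:datum}
(1-\delta)f_{\al0}+\frac{\delta M_\al}2[\dd x]_\al+\frac{\delta M_\al}2[g_\al]_\al,\qquad\al\in\cI,
\end{equation}
satisfies $P^T_\al(a)\leq2MU^2/(\delta M_\al)$ for all $\al$ and all $a$.

\step{2}{Friction prevents vacuum}
Suppose that, for some $\al$,
\begin{equation}\label{eq:friction}
\sum_\be\phi_{\al\be}*\rho_\be\geq\sigma_0>0\qquad\text{on }[0,T]\times\T^d .
\end{equation}
By \eqref{eq:lin}, \eqref{eq:R} and lemma \ref{lem:volume}, $|\det\nabla_aX_\al|\leq J_*$ almost everywhere for $t\leq T$, with $J_*$ depending on $\sigma_0$ but not on $T$. Let $S\subset\T^d$ be a Borel set, and let $S'$ be its preimage under $X_\al(t,\cdot)$. By \eqref{eq:onto} and the area formula,
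\[
|S|=|X_\al(t,S')|\leq\int_{S'}|\det\nabla_aX_\al|\,\dd a\leq J_*|S'| .
\]
The uniformly spread part of \eqref{eq:datum} therefore gives
\begin{equation}\label{eq:novacuum}
\rho_\al(t)\geq\frac{\delta M_\al}{2J_*}\,\dd x,\qquad0\leq t\leq T .
\end{equation}

\step{3}{Propagation along the graph}
Let $\phi_{\al\be}$ be the long-range kernel. Then \eqref{eq:friction} holds for $\al$ with $\sigma_0=M_\be\min\phi_{\al\be}$. Moreover, if \eqref{eq:novacuum} holds for a species $\al'$, and $\phi_{\al'\be'}\not\equiv0$, then \eqref{eq:friction} holds for $\be'$, because $\int\phi_{\al'\be'}>0$. By connectivity and induction, \eqref{eq:novacuum} holds for every species. Hence there is $m>0$, independent of $T$ and $f_0$, such that $\theta_{r_0/16}(f(t))\geq m$ on $[0,T]$.

\step{4}{Flocking}
By lemma \ref{lem:poincare}, $\cE(T)\leq MU^2e^{-c_0m^2T}$. Choose $T$ so that the right side is at most $\epsilon(m)$. Lemma \ref{lem:stable} gives $\eta,C,\lambda$, independent of $f_0$, such that all data within distance $\eta$ of \eqref{eq:datum} flock with constants $(C,\lambda)$. This proves (i), with $\gamma_\al=\frac12[\dd x+g_\al]_\al$.

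For (ii), mollify $g_\al$ in \eqref{eq:datum}. We obtain densities within $L^1$-distance $2\delta M$ of $(\rho_{\al0})$ whose lifts lie in the interior of the set of flocking data. Densities with this property form an open set in $L^1$, which is therefore also dense. For a strong solution, \eqref{eq:flock} and \eqref{eq:onto} give $\|u_\al(t)-\overline v\|_\infty\leq Ce^{-\lambda t}$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:agents}]
Here $M_\al=1$. Remove $n_\al=\lfloor\delta N_\al\rfloor$ agents from each species, and apply theorem \ref{thm:multi}(i) to the normalized empirical measures of those who remain. Every probability measure on the compact set $\cZ$ can be approximated in $W_1$ by an empirical measure of $n$ points, with an error which tends to zero as $n\to\infty$, uniformly in the measure. Place the removed agents so as to approximate $\gamma_\al$. If $N_0$ is large, the resulting configuration is within distance $\eta$ of the datum provided by the theorem, and so it flocks with constants $(C,\lambda)$.
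\end{proof}

\end{document}
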